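# A short proof of the sharp weak rate for rough volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonesini, Jacquier and Pannier proved that the Euler scheme for rough volatility has weak order $\min(3H+\frac12,1)$ for smooth test functions, with a logarithmic factor at $H=\frac16$. We give a short, finite-dimensional proof. The schemes with $N$ and $2N$ steps are the same function of two different Gaussian vectors, and we interpolate linearly between the two covariance matrices. The proof needs one derivative fewer on both the test function and the volatility function, and it allows a drift.

## 1. Introduction

Fix $T>0$, $H\in(0,\frac12)$, $\rho\in[-1,1]$ and $x_0\in\mathbb R$. Let $W,W^\perp$ be independent Brownian motions and let $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$. Set

$$
V_t=\int_0^t(t-r)^{H-1/2}\,dW_r,\qquad 
X=x_0+\int_0^T\psi(V_t)\,dB_t+\int_0^T\mu(V_t)\,dt .
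$$

The Euler approximation $X^N$ is obtained by replacing $V_t$ with $V_{\Delta\lfloor t/\Delta\rfloor}$ in both integrals, where $\Delta=T/N$. Put

$$
\varepsilon_N=\begin{cases}N^{-3H-1/2},&H<1/6,\\ N^{-1}(1+\log N),&H=1/6,\\ N^{-1},&H>1/6.\end{cases}
$$

A function has *exponential growth* if it is bounded in absolute value by $Ce^{C|x|}$ for some $C$.

**Theorem.** *Let $\psi,\mu\in C^2(\mathbb R)$ have exponential growth, together with their first two derivatives. Let $\phi\in C^4(\mathbb R)$ have polynomial growth, together with its first four derivatives. There is a constant $C$ such that, for all $N\ge1$:*

1. $|\mathbb E\phi(X)-\mathbb E\phi(X^N)|\le C\varepsilon_N$.
2. *If $\phi$ is quadratic and $\mu=0$, then* $|\mathbb E\phi(X)-\mathbb E\phi(X^N)|\le C/N$.

### Previous results

For $\psi(x)=x$ and $\mu=0$, the order $H+\frac12$ was obtained by Bayer, Hall and Tempone [3] and by Bayer, Fukasawa and Nakahara [2]. Gassiat [7] discovered the rate $\varepsilon_N$ and proved it when $\psi$ is linear or $\phi$ is cubic. Friz, Salkeld and Wagenhofer [6] proved it for all polynomials $\phi$ and showed that it is optimal. Alfonsi and Kebaier [1] added a drift and mean reversion, again for polynomial $\phi$.

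For general $\phi$ and $\psi$, the result is the main theorem of Bonesini, Jacquier and Pannier [4, Theorem 3.1]. It is the Theorem above under the stronger hypotheses $\phi\in C^5$, $\psi\in C^3$ and $\mu=0$. (The statement in [4] also lists $H=0$. There $V$ is undefined, and the proof in [4] assumes $H>0$.)

To my knowledge, theirs is the only existing proof in this generality. It extends the functional Itô formula of Viens and Zhang and establishes well-posedness of a path-dependent PDE [4, Sections 2 and 7]. It then estimates several dozen terms produced by the Clark–Ocone formula and repeated Malliavin integration by parts [4, Sections 4–6].

### What is new

The main contribution is the proof. It uses no PDE, no functional Itô formula, no Malliavin calculus and no lemma from the papers above. One identity writes the difference between two successive schemes as three finite sums, and two elementary lemmas bound them.

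As by-products, the regularity required of $(\phi,\psi)$ drops from $(C^5,C^3)$ to $(C^4,C^2)$, and a drift is allowed. In particular the Theorem covers the log-price, $\mu=-\psi^2/2$, which the error analysis of [4] leaves aside.

Several ingredients are borrowed:

- Gaussian interpolation is classical [8, 9]. It is used in [6] and [1] for the volatility at a fixed number of times. Here it is applied to the whole scheme at once, including the Brownian increments.
- The covariance bounds (7) are due to Gassiat [7]. So is the device of freezing a $2H$-Hölder expectation on the diagonal, which we use for the third sum in (4).
- The observation that quadratic test functions give order one is attributed to Neuenkirch in [3].

## 2. Three standard tools

**Gaussian integration by parts.** Let $Z$ be a centred Gaussian vector in $\mathbb R^d$, possibly degenerate, and let $\xi$ be a linear combination of its coordinates. Write $D_\xi$ for the directional derivative along the deterministic vector $\mathbb E[\xi Z]$. If $g$ and $D_\xi g$ are continuous with exponential growth, then

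$$
\mathbb E[\xi\,g(Z)]=\mathbb E[D_\xi g(Z)].\tag{1}
$$

Indeed, if $\xi\neq0$, write $Z=Z'+\xi\,\mathbb E[\xi Z]/\mathbb E[\xi^2]$, where $Z'$ is independent of $\xi$. Condition on $Z'$ and use the one-dimensional identity $\mathbb E[\xi f(\xi)]=\mathbb E[\xi^2]\,\mathbb E f'(\xi)$.

**Gaussian interpolation.** For $\theta\in[0,1]$, let $Z^\theta$ be centred Gaussian with covariance $(1-\theta)\Sigma^0+\theta\Sigma^1$. If $F\in C^2(\mathbb R^d)$ and its first two derivatives have exponential growth, then

$$
\mathbb EF(Z^1)-\mathbb EF(Z^0)=\frac12\int_0^1\sum_{\alpha,\beta}(\Sigma^1-\Sigma^0)_{\alpha\beta}\;\mathbb E\,\partial_\alpha\partial_\beta F(Z^\theta)\,d\theta.\tag{2}
$$

Only laws appear in (2), so we may take $Z^0,Z^1$ independent and $Z^\theta=\sqrt{1-\theta}\,Z^0+\sqrt\theta\,Z^1$. Differentiating $\mathbb EF(Z^\theta)$ for $\theta\in(0,1)$ and applying (1) to the vector $(Z^0,Z^1)$ gives (2).

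**Burkholder's inequality** [5]. Combined with Minkowski's inequality, it states that martingale differences $d_l$ satisfy

$$
\Big\|\sum_l d_l\Big\|_p^2\le C_p\sum_l\|d_l\|_p^2,\qquad 2\le p<\infty.\tag{3}
$$

## 3. Proof of the Theorem

Put $a=H-\frac12\in(-\frac12,0)$. Constants implied by $\lesssim$ never depend on $N$, on $\theta$, or on time variables and indices.

### Reduction to two grids

The process $V$ is Gaussian and continuous in $L^2$. Hence $t\mapsto\psi(V_t)$ and $t\mapsto\mu(V_t)$ are continuous in every $L^p$, $p<\infty$. By the Burkholder–Davis–Gundy inequality, $X^N\to X$ in every such $L^p$, so $\mathbb E\phi(X^N)\to\mathbb E\phi(X)$. Therefore

$$
\mathbb E\phi(X)-\mathbb E\phi(X^N)=\sum_{k\ge0}e_{2^kN},\qquad\text{where } e_N:=\mathbb E\phi(X^{2N})-\mathbb E\phi(X^N).
$$

Since $\varepsilon_{2^kN}\le(1+k)2^{-k/2}\varepsilon_N$, it suffices to prove $|e_N|\lesssim\varepsilon_N$ for part 1. Likewise, $|e_N|\lesssim1/N$ suffices for part 2.

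### The error identity

Let $n=2N$, $h=T/n$, $t_i=ih$ and $\delta B_i=B_{t_{i+1}}-B_{t_i}$. The indices $i,j,l$ range over $\{0,\dots,n-1\}$. Let $s_i=t_i$ for even $i$ and $s_i=t_{i-1}$ for odd $i$. On $\mathbb R^n\times\mathbb R^n$ define

$$
S(v,b)=x_0+\sum_l\big(\psi(v_l)b_l+h\mu(v_l)\big),\qquad F=\phi\circ S.
$$

Then $X^{2N}=S(Z^1)$ and $X^N=S(Z^0)$ for the Gaussian vectors

$$
Z^1=\big((V_{t_i})_i,(\delta B_i)_i\big),\qquad Z^0=\big((V_{s_i})_i,(\delta B_i)_i\big).
$$

Their covariance matrices agree in the $bb$ block. In the $vv$ and $vb$ blocks they differ by

$$
P_{ij}=\mathbb E[V_{t_i}V_{t_j}]-\mathbb E[V_{s_i}V_{s_j}],\qquad Q_{ij}=\mathbb E[(V_{t_i}-V_{s_i})\,\delta B_j].
$$

Since $V$ is adapted, $Q_{ij}=0$ for $j\ge i$. So (2) reads

$$
e_N=\int_0^1\Big(\frac12\sum_iP_{ii}\,\mathbb EF_{v_iv_i}+\sum_{j<i}P_{ij}\,\mathbb EF_{v_iv_j}+\sum_{j<i}Q_{ij}\,\mathbb EF_{v_ib_j}\Big)\,d\theta,\tag{4}
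$$

where the second derivatives of $F$ are evaluated at $Z^\theta$. The next two lemmas, proved in Sections 4 and 5, bound the factors in (4).

**Lemma 1 (covariances).** *The following bounds hold, with $j<i$ throughout.*

(a) $\displaystyle\sum_i|P_{ii}|\lesssim1$ *and* $\displaystyle\sum_i\Big|\sum_{j:\,j<i}Q_{ij}\Big|\lesssim1$.

(b) $|P_{ij}|\lesssim |P_{jj}|+h\,t_{i-j}^{2a}$ *and* $|Q_{ij}|\lesssim h^2\,t_{i-j}^{a-1}$.

(c) *For $(v,b)=Z^\theta$,*

$$
|\mathbb E[v_ib_j]|\lesssim h\,t_{i-j}^a,\qquad 
\max_l\big|\mathbb E[(v_i-v_j)v_l]\big|+\sum_l\big|\mathbb E[(v_i-v_j)b_l]\big|\lesssim t_{i-j}^{2H}.
$$

**Lemma 2 (expected Hessian).** *For each $\theta$ there are numbers $M_i$ with $|M_i|\lesssim1$ such that, for all $i$ and all $j<i$,*

$$
|\mathbb EF_{v_iv_i}|\lesssim h,\qquad 
|\mathbb EF_{v_iv_j}|\lesssim h^2\,t_{i-j}^a,\qquad 
|\mathbb EF_{v_ib_j}-hM_i|\lesssim h\,t_{i-j}^{2H}.
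$$

*If $\phi$ is quadratic and $\mu=0$, then $\mathbb EF_{v_iv_j}=\mathbb EF_{v_ib_j}=0$ for $j<i$.*

### Summation

Comparison with an integral gives

$$
h\sum_{m=1}^n t_m^\gamma\le\frac{T^{1+\gamma}}{1+\gamma}\qquad(-1<\gamma<0).\tag{5}
$$

By the two lemmas, the first sum in (4) is $\lesssim h$ in absolute value. In the quadratic case the other two sums vanish, which proves part 2.

In general, the second sum is bounded by a constant times

$$
\sum_{j<i}\big(|P_{jj}|+h\,t_{i-j}^{2a}\big)\,h^2t_{i-j}^a\;\lesssim\; h+h^3\sum_{j<i}t_{i-j}^{3a},
$$

where we used (5) and Lemma 1(a).

In the third sum, add and subtract $hM_i$. Since $a-1+2H=3a$, that sum is bounded by a constant times

$$
h\sum_i\Big|\sum_{j:\,j<i}Q_{ij}\Big|+\sum_{j<i}h^2t_{i-j}^{a-1}\cdot h\,t_{i-j}^{2H}\;\lesssim\; h+h^3\sum_{j<i}t_{i-j}^{3a}.
$$

Each value $m=i-j$ occurs at most $n=T/h$ times, so

$$
|e_N|\lesssim h+h^{3H+1/2}\sum_{m=1}^n m^{3H-3/2}.\tag{6}
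$$

The last sum is bounded if $H<\frac16$, is at most $1+\log n$ if $H=\frac16$, and is $\lesssim n^{3H-1/2}$ if $H>\frac16$. Hence $|e_N|\lesssim\varepsilon_N$, which proves part 1. ∎

## 4. Proof of Lemma 1

**(a)** By Itô's isometry,

$$
P_{ii}=\int_{s_i}^{t_i}r^{2a}\,dr,\qquad 
\sum_{j:\,j<i}Q_{ij}=\mathbb E[(V_{t_i}-V_{s_i})B_T]=\rho\int_{s_i}^{t_i}r^a\,dr.
$$

The intervals $(s_i,t_i)$ are disjoint, and both powers are integrable on $[0,T]$.

**(b)** Let $R(s,t)=\mathbb E[V_sV_t]$, a continuous symmetric function that vanishes when $s=0$. For $0<s<t$ we have $R(s,t)=\int_0^s r^a(r+t-s)^a\,dr$. Therefore

$$
\partial_tR=a\,(t-s)^{2a}\int_0^{s/(t-s)}x^a(1+x)^{a-1}\,dx,\qquad \partial_sR=s^at^a-\partial_tR.
$$

The integrand is integrable on $(0,\infty)$, so

$$
|\partial_tR(s,t)|\lesssim(t-s)^{2a},\qquad|\partial_sR(s,t)|\lesssim s^{2a}+(t-s)^{2a}.\tag{7}
$$

For $j<i$ we have $s_j\le t_j\le t_{i-1}\le s_i\le t_i$. Thus (7) gives

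$$
\begin{aligned}
|P_{ij}|&\le|R(t_j,t_i)-R(s_j,t_i)|+|R(s_j,t_i)-R(s_j,s_i)|\\
&\lesssim\int_{s_j}^{t_j}\big(r^{2a}+(t_i-r)^{2a}\big)\,dr+\int_{t_{i-1}}^{t_i}(r-t_j)^{2a}\,dr
\;\lesssim\; P_{jj}+h\,t_{i-j}^{2a}.
\end{aligned}
$$

The last step uses $\int_{m-1}^m x^\gamma\,dx\le m^\gamma/(1+\gamma)$, valid for $m\ge1$ and $-1<\gamma<0$.

Next, put $\kappa_0=0$ and $\kappa_m=\int_{m-1}^m x^a\,dx$ for $m\geq1$. With $m=i-j$,

$$
\mathbb E[V_{t_i}\delta B_j]=\rho h^{a+1}\kappa_m,\qquad \mathbb E[V_{t_{i-1}}\delta B_j]=\rho h^{a+1}\kappa_{m-1}.\tag{8}
$$

We have $|\kappa_m-\kappa_{m-1}|\lesssim m^{a-1}$. This is trivial for $m\le2$ and follows from the mean value theorem for $m\ge3$. Hence $|Q_{ij}|\lesssim h^{a+1}m^{a-1}=h^2t_{i-j}^{a-1}$.

**(c)** The covariance of $Z^\theta$ is affine in $\theta$, so by convexity it suffices to treat $\theta\in\{0,1\}$. The first bound follows from (8), since $\kappa_m+\kappa_{m-1}\lesssim m^a$.

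For the second bound, note that $v_i-v_j=V_t-V_s$, where $(s,t)$ is $(t_j,t_i)$ or $(s_j,s_i)$. In both cases $0\le t-s\le2t_{i-j}$. By (7), for every $u\in[0,T]$,

$$
|\mathbb E[(V_t-V_s)V_u]|\lesssim\int_s^t\big(r^{2a}+|r-u|^{2a}\big)\,dr\lesssim(t-s)^{2H}.
$$

Finally,

$$
\sum_l\big|\mathbb E[(V_t-V_s)\delta B_l]\big|
\le\int_0^s\big((s-r)^a-(t-r)^a\big)\,dr+\int_s^t(t-r)^a\,dr
\le\frac{2(t-s)^{a+1}}{a+1}.
$$

This is $\lesssim(t-s)^{2H}$ because $a+1\ge2H$. ∎

## 5. Proof of Lemma 2

Fix $\theta$ and write $Z^\theta=(v,b)$. Functions on $\mathbb R^{2n}$ are always differentiated first and then evaluated at $Z^\theta$.

We write $Y=O(\lambda)$ if $\|Y\|_p\le C_p\lambda$ for every $p<\infty$, with $C_p$ independent of $N$, $\theta$ and the indices. By Hölder's inequality, $O(\lambda)\,O(\lambda')=O(\lambda\lambda')$.

### Step 1. Moments

Call $(v_0,\dots,v_l,b_0,\dots,b_{l-1})$ the *past at $l$*. For $\theta\in\{0,1\}$, and hence for all $\theta$, we have $\mathbb Ev_l^2\lesssim1$ and $\mathbb Eb_l^2=h$, and $b_l$ is uncorrelated with the past at $l$. Since $Z^\theta$ is Gaussian, $b_l$ is independent of that past.

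Let $f,g$ be fixed continuous functions of exponential growth. Then $f(v_l)$ and $g(v_l)$ are $O(1)$, and the $f(v_l)b_l$ are martingale differences. For deterministic $c_l$, (3) and the Cauchy–Schwarz inequality give

$$
\sum_lc_l\big(f(v_l)b_l+hg(v_l)\big)=O\Big(\big(h\textstyle\sum_lc_l^2\big)^{1/2}\Big).\tag{9}
$$

In particular $S=O(1)$, and so $\phi^{(k)}(S)=O(1)$ for $k\le4$. The bound (9) also applies to weighted sums of

$$
y_l:=\partial_{v_l}S=\psi'(v_l)b_l+h\mu'(v_l)\quad\text{and}\quad y_l':=\partial_{v_l}^2S=\psi''(v_l)b_l+h\mu''(v_l).
$$

For any linear combination $\xi$ of the coordinates,

$$
D_\xi S=\sum_l\mathbb E[\xi v_l]\,y_l+\sum_l\mathbb E[\xi b_l]\,\psi(v_l).\tag{10}
$$

Taking $\xi=b_i$ gives $D_{b_i}S=hU_i$, where

$$
U_i=\psi(v_i)+\sum_{l>i}w_{li}\,y_l,\qquad w_{li}=h^{-1}\mathbb E[v_lb_i].
$$

By Lemma 1(c) and (5), $h\sum_{l>i}w_{li}^2\lesssim1$. So $U_i=O(1)$ by (9).

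### Step 2. Integration by parts in $b_i$

For $j<i$, the derivatives to be estimated are

$$
F_{v_iv_i}=\phi''(S)y_i^2+\phi'(S)y_i',\qquad F_{v_iv_j}=\phi''(S)y_iy_j,\qquad F_{v_ib_j}=\phi''(S)y_i\psi(v_j).
$$

If $A$ is a continuous function of the past at $i$ with exponential growth, then $D_{b_i}A=0$. So (1) gives

$$
\mathbb E[\phi^{(k)}(S)A\,b_i]=h\,\mathbb E[\phi^{(k+1)}(S)U_iA],\qquad k=1,2.\tag{11}
$$

With $k=1$ and $A=\psi''(v_i)$, this yields $|\mathbb E[\phi'(S)y_i']|\lesssim h$. Since $y_i^2=O(h)$, we get $|\mathbb EF_{v_iv_i}|\lesssim h$, the first bound of the lemma.

With $k=2$, and $A=\psi'(v_i)y_j$ or $A=\psi'(v_i)\psi(v_j)$, it yields

$$
\mathbb EF_{v_iv_j}=h\,\mathbb E[G_i\,y_j],\qquad \mathbb EF_{v_ib_j}=h\,\mathbb E[G_i\,\psi(v_j)],\tag{12}
$$

where

$$
G_i:=\phi'''(S)\,U_i\,\psi'(v_i)+\phi''(S)\,\mu'(v_i)=O(1).
$$

If $\phi$ is quadratic and $\mu=0$, then $G_i=0$. This proves the last assertion of the lemma.

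### Step 3. A derivative bound for $G_i$

The function $G_i$ is $C^1$, and both it and its gradient have exponential growth.

**Claim.** *Let $\xi$ be a linear combination of the past at $i$, and put $c_l=\mathbb E[\xi v_l]$. If $D_\xi S=O(\lambda)$ and $\max_{l\ge i}|c_l|\lesssim\lambda$, then $D_\xi G_i=O(\lambda)$.*

Indeed, $\mathbb E[\xi b_l]=0$ for $l\ge i$. Hence, by (9),

$$
D_\xi U_i=c_i\,\psi'(v_i)+\sum_{l>i}w_{li}\,c_l\,y_l'=O(\lambda).
$$

Also $D_\xi v_i=c_i=O(\lambda)$, and $D_\xi S=O(\lambda)$ by assumption. Now $G_i$ is a function of the three quantities $S,U_i,v_i$, and its three partial derivatives are $O(1)$. The chain rule proves the Claim.

The two remaining bounds follow from two choices of $\xi$.

### Step 4. The choice $\xi=b_j$

We have $D_\xi S=hU_j=O(h)$. For $l\ge i$, Lemma 1(c) gives $|c_l|\lesssim h\,t_{l-j}^a\le h\,t_{i-j}^a$. Since $t_{i-j}^a\ge T^a$, the Claim applies with $\lambda=h\,t_{i-j}^a$.

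Using (1) and $D_{b_j}\psi'(v_j)=0$, we obtain

$$
|\mathbb E[G_i\,y_j]|=\big|\mathbb E[\psi'(v_j)\,D_{b_j}G_i]+h\,\mathbb E[G_i\,\mu'(v_j)]\big|\lesssim h\,t_{i-j}^a.
$$

By (12), this is the second bound of the lemma.

### Step 5. The choice $\xi=v_i-v_j$

Let $\lambda=t_{i-j}^{2H}$. Lemma 1(c) gives $\max_l|c_l|\lesssim\lambda$ and $\sum_l|\mathbb E[\xi b_l]|\lesssim\lambda$. By (9) and (10), $D_\xi S=O(\lambda)$, so the Claim gives $D_\xi G_i=O(\lambda)$.

Write $\psi(v_i)-\psi(v_j)=\xi J$, where $J=\int_0^1\psi'\big(uv_i+(1-u)v_j\big)\,du=O(1)$. Then

$$
D_\xi J=\int_0^1\big(uc_i+(1-u)c_j\big)\,\psi''\big(uv_i+(1-u)v_j\big)\,du=O(\lambda).
$$

Set $M_i=\mathbb E[G_i\,\psi(v_i)]$, so that $|M_i|\lesssim1$. By (1),

$$
\big|M_i-\mathbb E[G_i\,\psi(v_j)]\big|=\big|\mathbb E[\xi\,G_iJ]\big|=\big|\mathbb E[J\,D_\xi G_i+G_i\,D_\xi J]\big|\lesssim t_{i-j}^{2H}.
$$

By (12), this is the third bound. Lemma 2, and with it the Theorem, is proved. ∎

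## References

[1] A. Alfonsi and A. Kebaier, *Weak error approximation for rough and Gaussian mean-reverting stochastic volatility models*, arXiv:2602.18234 (2026).

[2] C. Bayer, M. Fukasawa and S. Nakahara, *On the weak convergence rate in the discretization of rough volatility models*, SIAM J. Financial Math. 13 (2022); arXiv:2203.02943.

[3] C. Bayer, E. J. Hall and R. Tempone, *Weak error rates for option pricing under linear rough volatility*, Int. J. Theor. Appl. Finance 25 (2022); arXiv:2009.01219.

[4] O. Bonesini, A. Jacquier and A. Pannier, *Rough volatility, path-dependent PDEs and weak rates of convergence*, arXiv:2304.03042.

[5] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.

[6] P. K. Friz, W. Salkeld and T. Wagenhofer, *Weak error estimates for rough volatility models*, Ann. Appl. Probab. (2025); arXiv:2212.01591.

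[7] P. Gassiat, *Weak error rates of numerical schemes for rough volatility*, SIAM J. Financial Math. 14 (2023), 475–496.

[8] R. Price, *A useful theorem for nonlinear devices having Gaussian inputs*, IRE Trans. Inform. Theory 4 (1958), 69–72.

[9] D. Slepian, *The one-sided barrier problem for Gaussian noise*, Bell System Tech. J. 41 (1962), 463–501.
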